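\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{hyp}{Hypothesis}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\TT}{\mathtt T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\title{\bf A short proof of the validity of the Boltzmann equation
for short range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent ABSTRACT. We study a gas of point particles with a smooth, stable,
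radial pair potential of finite range, in the Boltzmann--Grad limit. We give a
new proof of the theorem of Pulvirenti, Saffirio and Simonella on the short
time convergence of this gas to the Boltzmann equation. The proof follows a
single collision, and shows that the upper limit of the error is at most a
quarter of itself. It needs no collision trees and no information on the
cross--section. A weighted version of the argument gives the rate $\e^{1/4}$,
also for potentials with attractive parts.

\tableofcontents

%======================================================================
\section{Introduction}

The first rigorous derivation of the Boltzmann equation from mechanics is due
to Lanford \cite{La75}, and concerns hard spheres over a short time. King
\cite{Ki75} carried it over to positive potentials of finite range, using a
hierarchy of equations suggested by Grad \cite{Gr58}. A detailed proof for
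repulsive potentials with a well behaved cross--section was given by
Gallagher, Saint--Raymond and Texier \cite{GST14}. Pulvirenti, Saffirio and
Simonella \cite{PSS14} then dispensed with the cross--section and reached all
smooth, stable, radial potentials of finite range. The limit equation is
\begin{equation}\label{eq:BE}
(\pa_t+v\cdot\nabla_x)f=\int_{\R^3}dv_1\int_{S^2}d\nu\,[(v-v_1)\cdot\nu]_+
\big\{f(v')f(v_1')-f(v)f(v_1)\big\}\,,
\end{equation}
where $v',v_1'$ are the final velocities of two particles which start to
interact with velocities $v,v_1$, the second being in the direction $\nu$ from
the first.

In these works the particle system and the Boltzmann equation are both
expanded in series, and the series are compared term by term. A term is an
integral over trajectories with many collisions, indexed by a tree. Most of
the labour goes into showing that recollisions are rare on each tree, and into
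the cutoffs which keep the two families of trajectories close. Expansions over
collision histories also underlie the cluster method of \cite{BGSS22} and the
long time results of \cite{DHM24} for hard spheres and of \cite{OA26,DJW26}
for potentials. These last results go far beyond ours in time. They concern
$L^1$ convergence for particular grand--canonical data, and so do not contain
the locally uniform convergence, for general data, proved in \cite{PSS14}.

Our purpose is to prove the theorems of \cite{PSS14} without any term by term
comparison. Call a configuration \emph{good} if its particles do not meet when
they move freely back to time zero. Let $\kappa$ be the largest limiting
error, suitably normalized, over all good configurations of any number of
particles. The a priori bounds give $\kappa\le2$. Duhamel's formula, used
once, expresses the error at a good configuration through the errors at
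configurations with one more particle. Almost all of these are good again, an
instant before the collision. It follows that $\kappa\le\kappa/4$, that is
$\kappa=0$. The only geometry involved is that a line meets a sphere in at
most two points.

The same inequality, with a weight, yields the rate $\e^{1/4}$ for every
stable potential. In \cite{PSS14} the rate is $\e^\gamma$, $\gamma<1/6$, for
repulsive potentials, and the general case is left open (see Section 9 there).

Several ingredients are borrowed. The reduced marginals and their cluster
decomposition come from \cite{Gr58,Ki75}. Gaussian weights which deteriorate
in time are standard \cite{Uk01,GST14}. For hard spheres, integrated
hierarchies were derived directly from the dynamics in \cite{Sp06,Si14}. Good
configurations, and their stability when a particle is added, play a central
role in \cite{GST14,BGSS18,De18}, where they are used inside the series.
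Taking upper limits jointly in the parameter and in the point is the device of
Barles and Perthame \cite{BP87} for viscosity solutions. Our bound on the
scattering time is a form of Kac's argument on return times \cite{Ka47}. For
the present class of potentials it appears in \cite[Section 2]{OA26}, as does
the observation that velocity increments have uniformly distributed
directions. What we believe to be new is the closed inequality for the error
which replaces the tree expansion, and its weighted form. None of the results
just quoted is used without proof.

Section \ref{sec:hs} describes the mechanical system and Section
\ref{sec:Grad} the two hierarchies. The theorems are stated in Section
\ref{sec:results}. The a priori bounds are in Section \ref{sec:ste}, and the
convergence is proved in Section \ref{sec:proof}.

%======================================================================
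\section{The hamiltonian system}\label{sec:hs}

We consider $N$ particles of unit mass in $\R^3$, with interaction range $\e$.
The two parameters are always tied by $N\e^2=1$.

\begin{hyp}\label{h:pot}
The potential $\Phi$ is radial and vanishes for $|q|\ge1$. Either
$\Phi\in C^2(\R^3)$, or $\Phi\in C^2(\R^3\setminus\{0\})$ and
$\Phi(q)\to+\infty$ as $q\to0$. It is stable: for some $B>0$,
$\sum_{i<l}\Phi(q_i-q_l)\ge-Bj$ for all $j$ and all $q_1,\dots,q_j$.
\end{hyp}

In particular $\Phi\ge-2B$. For a configuration $\bz=(z_1,\dots,z_j)$,
$z_i=(x_i,v_i)$, we set
\begin{equation}\label{eq:energy}
H(\bz)=\frac12\sum_iv_i^2+\sum_{i<l}\Phi\Big(\frac{x_i-x_l}\e\Big)\,,\qquad
\cE(\bz)=H(\bz)+(B+1)j\ \ge\ j+\frac12\sum_iv_i^2\,.
\end{equation}
Let $\cM_j$ be the set of configurations with distinct positions. If $\Phi$ is
bounded, particles may pass through each other, so we work on
\[
\cP_j=\{\bz\in\R^{6j}\ |\ H(\bz)<\infty,\ z_i\ne z_l\text{ for }i\neq l\}
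\supset\cM_j\,.
\]
Conservation of energy bounds the velocities and keeps the particles away from
a singularity of $\Phi$. By uniqueness, two particles with different states at
one time have different states at all times. Hence $H$ generates a global,
volume preserving $C^1$ flow $\TT^\e_j(t)$ on $\cP_j$, along which two
positions can coincide only at isolated times. The free flow is denoted by
$\TT^0_j(t)$.

\subsection{Statistical description}

Let $W_0^N$ be a symmetric Borel probability density on $\cM_N$, extended by
zero, and let $W^N(\cdot,t)=W^N_0\circ\TT^\e_N(-t)$. For $\bz\in\cP_j$ and
$j\le N$, the \emph{reduced marginals} are
\begin{equation}\label{eq:marg}
f^N_j(\bz,t)=\int d\by\ W^N(\bz,\by,t)\,
\one\{|x_l-x_k|>\e\text{ for all }k\le j<l\}\,,
\end{equation}
where $\by=(z_{j+1},\dots,z_N)$. We put $f_j^N=0$ for $j>N$, and
$f^N_{0,j}=f^N_j(\cdot,0)$. These functions are defined at every point.

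\head{A flux formula.}
The following classical change of variables will give both the hierarchy and
the control of the scattering time.

\begin{lem}\label{l:flux}
Let $T(s)$ be the flow of a complete, divergence free $C^1$ vector field $X$
on an open set $O\subset\R^n$. Let $\psi(y,s)$ be $C^1$, with
$|\nabla_y\psi|=1$, near its zero set. Put $\Sigma_s=\{\psi(\cdot,s)=0\}$ and
$\dot\psi=\pa_s\psi+X\cdot\nabla_y\psi$. For every Borel function $g\ge0$,
\[
\int_Ody\sum_{s:\ T(s)y\in\Sigma_s}g(T(s)y,s)
=\int ds\int_{\Sigma_s}d\sigma\,|\dot\psi|\,g\,.
\]
In particular, almost every trajectory avoids a given null set of the measure
$|\dot\psi|\,d\sigma\,ds$, such as the set where $\dot\psi=0$.
\end{lem}

\begin{proof}
Parametrize $\Sigma_s$ locally by $\Gamma(b,s)$, $b\in\R^{n-1}$. Since $T(-s)$
preserves the volume and the field $X$, the map
$F(b,s)=T(-s)\Gamma(b,s)$ has Jacobian $|\det(\pa_b\Gamma,\pa_s\Gamma-X)|$.
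This is the area element of $\Sigma_s$ times the modulus of the normal
component of $\pa_s\Gamma-X$. Differentiating $\psi(\Gamma,s)=0$, we see that
this component is $-\dot\psi$. We conclude by the area formula
$\int dy\sum_{F(p)=y}g(p)=\int g\,|\det DF|$, which holds for every $C^1$ map
$F$ between open subsets of $\R^n$ \cite[Section 3.3]{EG92}.
\end{proof}

\subsection{The two--body scattering}

In microscopic units, the relative position of two isolated particles solves
$\ddot q=-2\nabla\Phi(q)$, and $\dot q^2+4\Phi(q)$ is conserved. Given
$(\nu,V)\in S^2\times\R^3$ with $\nu\cdot V\ne0$, take $q(0)=\nu$,
$\dot q(0)=V$, and follow the motion \emph{backwards}. Define
\[
\tau=\inf\{\sigma>0\ |\ |q(-\sigma)|\ge1\}\,,\qquad
V^-=\dot q(-\tau)\quad(\text{if }\tau<\infty)\,.
\]
For incoming data, $\nu\cdot V<0$, we simply have $\tau=0$ and $V^-=V$. In all
cases $|V^-|=|V|$ and $q(-\tau)\cdot V^-\le0$. The motion is therefore free
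before time $-\tau$, and
\begin{equation}\label{eq:sep}
|q(-\sigma)|\ge(\sigma-\tau)|V|\qquad\text{for }\sigma\ge\tau\,.
\end{equation}

\begin{lem}\label{l:time}
The integral $\int d\nu\,dV\,|\nu\cdot V|\,\tau\,(1+V^2)^{-2}$ is bounded by a
constant depending only on $B$. In particular $\tau<\infty$ almost everywhere.
\end{lem}

\begin{proof}
Apply Lemma \ref{l:flux} to the relative motion $y=(q,p)$, $p=\dot q$, with
$\psi=|q|-1$ and $g=\one\{0<s<\tau(\nu,V)\}(1+V^2)^{-2}$. The right hand side
is our integral. On the left, $(q,p)$ contributes only if $|q|<1$, and only
through its first exit time from the ball. There $V^2=p^2+4\Phi(q)\ge p^2-8B$.
So the integral is at most $\frac{4\pi}3\int dp\,(1+(p^2-8B)_+)^{-2}$.
\end{proof}

If the particles have velocities $v$ and $v+V$ at time zero, their velocities
before the interaction were $v+u$ and $v+u_*$, where
\begin{equation}\label{eq:u}
u=\tfrac12(V-V^-)\,,\quad u_*=\tfrac12(V+V^-)\,,\quad
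(v+u)^2+(v+u_*)^2=v^2+(v+V)^2\,.
\end{equation}
Note that $u,u_*$ do not depend on $v$. Equation \eqref{eq:BE} now reads
$(\pa_t+v\cdot\nabla_x)f=Q(f,f)$, with
\begin{equation}\label{eq:Q}
Q(f,g)(v)=\int d\nu\,dV\,(\nu\cdot V)\,f(v+u)\,g(v+u_*)\,.
\end{equation}
Indeed, the region $\nu\cdot V<0$ gives the loss term. For $\nu\cdot V>0$, the
solution $-q(-\sigma)$ enters the ball with data $(-\nu,V)$ and leaves it with
velocity $V^-$, so the change $\nu\to-\nu$ gives the gain term.

\head{Averaging over rotations.}
Since $\Phi$ is radial, replacing $(\nu,V)$ by $(R\nu,RV)$, $R\in SO(3)$,
leaves $\tau$ unchanged and turns $u,u_*$ into $Ru,Ru_*$. For any $F\ge0$,
\begin{equation}\label{eq:rot}
\int d\nu\,dV\,F(\nu,V)=\int d\nu\,dV\int dR\ F(R\nu,RV)\,,
\end{equation}
where $dR$ is the Haar probability. Under $dR$, each of the vectors $Ru$ and
$Ru_*$ is uniformly distributed on a sphere centered at the origin, possibly
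of radius zero.

%======================================================================
\section{The Grad hierarchy}\label{sec:Grad}

Given a configuration $\bz$ of $j$ particles, an index $k\le j$ and a pair
$(\nu,V)$, we add a particle in two ways:
\begin{equation}\label{eq:Z}
\begin{split}
Z^\e&=\big(z_1,\dots,z_j,\ (x_k+\e\nu,\,v_k+V)\big)\,,\\
Z^0&=\big(z_1,\dots,(x_k,v_k+u),\dots,z_j,\ (x_k,v_k+u_*)\big)\,.
\end{split}
\end{equation}
Let $\chi$ be $1$ if $|x_k+\e\nu-x_i|>\e$ for all $i\le j$, $i\ne k$, and $0$
otherwise. Say that two particles are \emph{linked} if their distance is at
most $\e$. Let $\Delta_n\subset\R^{6n}$ be the set of configurations of $n$
further particles which are not linked to $1,\dots,j$, and which form a
connected graph together with particle $j+1$ of $Z^\e$. For a sequence
$g=(g_j)$ and $j<N$, set
\begin{equation}\label{eq:A}
\begin{split}
(\cA^\pm g)_j(\bz)={}&(N-j)\e^2\sum_{k=1}^j\int d\nu\,dV\,(\nu\cdot V)_\pm\,\chi\\
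&\cdot\Big[g_{j+1}(Z^\e)+\sum_{n\ge1}\binom{N-j-1}{n}
\int_{\Delta_n}d\by\ g_{j+1+n}(Z^\e,\by)\Big]\,,
\end{split}
\end{equation}
and $(\cA^\pm g)_j=0$ for $j\ge N$. We write $\cA=\cA^+-\cA^-$ and
$|\cA|=\cA^++\cA^-$. Thus $\cA$ is the operator of \cite{Ki75,PSS14}.

\begin{prop}\label{p:Grad}
Let $\bz\in\cP_j$, $0\le r<t$ and $\bz(s)=\TT^\e_j(s-t)\bz$. Then, as an
identity in $[0,\infty]$,
\begin{equation}\label{eq:Grad}
f^N_j(\bz,t)+\int_r^tds\,(\cA^-f^N(s))_j(\bz(s))
=f^N_j(\bz(r),r)+\int_r^tds\,(\cA^+f^N(s))_j(\bz(s))\,.
\end{equation}
\end{prop}

\begin{proof}
The case $j=N$ is the definition of $W^N$. For $j<N$, let the remaining
particles evolve on their own: $\by(s)=\TT^\e_{N-j}(s)\by$. Call a time
\emph{clear} if $|x_l(s)-x_k(s)|>\e$ for all $k\le j<l$. On the closure of an
interval of clear times, $(\bz(s),\by(s))$ solves the $N$--body equations, so
that $W(s):=W^N(\bz(s),\by(s),s)$ is constant there.

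We use Lemma \ref{l:flux} in the variable $\by$, with
$\psi=|x_l-x_k(s)|-\e$. On its zero set write $z_l=(x_k+\e\nu,v_k+V)$. Then
$\dot\psi=\nu\cdot V$, and $d\sigma$ is $\e^2d\nu\,dV$ times the Lebesgue
measure in the other $N-j-1$ particles. For almost every $s$ the points
$x_1(s),\dots,x_j(s)$ are distinct, and then a second contact is a
$d\sigma$--null event. Hence, for almost every $\by$, the contacts are
transversal, occur one at a time, and do not occur at $r$ or $t$. In
particular there are finitely many of them in $[r,t]$.

The clear times in $[r,t]$ thus form finitely many intervals. The sum of the
values of $W$ at their right ends equals the sum at their left ends:
\[
W(t)\one\{t\text{ clear}\}+\sum_{\nu\cdot V<0}W(s)
=W(r)\one\{r\text{ clear}\}+\sum_{\nu\cdot V>0}W(s)\,.
\]
Here the sums run over the contacts $(s,k,l)$ at which no other distance
between the two groups is $\le\e$. Integrate in $\by$. By Liouville's theorem
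the first terms on the two sides give $f^N_j(\bz,t)$ and $f^N_j(\bz(r),r)$. By
Lemma \ref{l:flux} and symmetry, the sums give the time integrals of
\eqref{eq:A}, with the square bracket replaced by
\[
\int d\by'\ W^N(Z^\e,\by',s)\,
\one\{\text{no particle of $\by'$ is linked to }1,\dots,j\}\,.
\]
Split this integral according to the connected component of particle $j+1$
among $j+1,\dots,N$. If the component has $n$ further elements, their labels
can be chosen in $\binom{N-j-1}n$ ways, and integrating out the rest produces
$f^N_{j+1+n}$. This is the square bracket.
\end{proof}

\subsection{Series solution}

Put $(\cS^\e(t)g)_j=g_j\circ\TT^\e_j(-t)$. Once the integrals in
\eqref{eq:Grad} are known to be finite, iteration leads to
\begin{equation}\label{eq:serN}
f^N(t)=\sum_{n\ge0}\ \int_{t>t_1>\dots>t_n>0}dt_1\cdots dt_n\
\cS^\e(t-t_1)\cA\,\cS^\e(t_1-t_2)\cdots\cA\,\cS^\e(t_n)f^N(0)\,.
\end{equation}

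\subsection{The Boltzmann hierarchy}

By a solution of \eqref{eq:BE} we mean a continuous function such that
\begin{equation}\label{eq:mild}
f(x,v,t)=f_0(x-tv,v)+\int_0^tds\ Q(f,f)(x-(t-s)v,v,s)\,.
\end{equation}
Let $f_j(t)=f(t)^{\otimes j}$ and $\bz(s)=\TT^0_j(s-t)\bz$. The product rule
along free trajectories gives
\begin{equation}\label{eq:BH}
\begin{split}
f_j(\bz,t)&=f_j(\bz(r),r)+\int_r^tds\,(\cC f(s))_j(\bz(s))\,,\\
(\cC g)_j(\bz)&=\sum_{k=1}^j\int d\nu\,dV\,(\nu\cdot V)\,g_{j+1}(Z^0)\,.
\end{split}
\end{equation}
With $(\cS^0(t)g)_j=g_j\circ\TT^0_j(-t)$, the corresponding series is
\begin{equation}\label{eq:serB}
f_j(t)=\sum_{n\ge0}\ \int_{t>t_1>\dots>t_n>0}dt_1\cdots dt_n\
\big(\cS^0(t-t_1)\cC\cdots\cC\,\cS^0(t_n)f(0)\big)_j\,.
\end{equation}
We denote by $|Q|$ and $|\cC|$ the operators with $|\nu\cdot V|$ in place of
$\nu\cdot V$. The series \eqref{eq:serN} and \eqref{eq:serB} are recorded
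because their convergence is part of the statement in \cite{PSS14}. We shall
never compare their terms.

%======================================================================
\section{Assumptions and results}\label{sec:results}

The assumptions on the data are those of \cite{PSS14}. Each of them survives a
decrease of $\beta$, with other constants, so we use one $\beta>0$ for all.

\begin{hyp}\label{h:f0}
$f_0$ is a continuous probability density on $\R^6$, and $e^{\beta v^2/2}f_0$
is bounded.
\end{hyp}

\begin{hyp}\label{h:bound}
There is $\alpha>0$ such that $f^N_{0,j}\le e^{\alpha j}e^{-\beta H}$ on
$\cM_j$, for all $j\le N$ and all $N$.
\end{hyp}

\begin{hyp}\label{h:conv}
For every $j$, $f^N_{0,j}\to f_0^{\otimes j}$ as $\e\to0$, uniformly on
compact subsets of $\cM_j$.
\end{hyp}

The distances of closest approach in the backward free motion are
\[
d_{il}(\bz,t)=\min_{0\le\sigma\le t}|x_i-x_l-\sigma(v_i-v_l)|\,,\qquad
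d(\bz,t)=\min_{i<l}d_{il}(\bz,t)\,,
\]
with $d=+\infty$ for one particle. They are continuous in $(\bz,t)$. Note that
$d(\bz,t)>0$ for all $t$ if $\bz$ belongs to
\[
\Omega_j=\{\bz\in\cM_j\ |\ (x_i-x_l)\wedge(v_i-v_l)\ne0\text{ for }i\ne l\}\,.
\]

\begin{thm}\label{t:soft}
Under Hypotheses \ref{h:pot}--\ref{h:conv} there is $t_0>0$ with the following
properties. Equation \eqref{eq:mild} has a solution $f$ on $[0,t_0]$. For
$t\le t_0$ the series \eqref{eq:serN} and \eqref{eq:serB} converge absolutely,
uniformly for small $\e$, with sums $f^N_j(t)$ and $f_j(t)=f(t)^{\otimes j}$.
For every $j$,
\[
\lim_{\e\to0}f^N_j=f_j
\]
uniformly on compact subsets of the good set
$\cG_j=\{(\bz,t)\ |\ 0\le t\le t_0,\ d(\bz,t)>0\}$. In particular
$f^N_j(t)\to f_j(t)$ uniformly on compact subsets of $\Omega_j$.
\end{thm}

This contains Theorems $1$ and $1'$ of \cite{PSS14}. A rate requires
quantitative information at time zero.

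\begin{hyp}\label{h:rate}
There are $C',L>0$ such that
$|f_0(x,v)-f_0(x',v)|\le L|x-x'|e^{-\beta v^2/2}$ and, whenever all the
distances in $\bz$ exceed $\e$,
\[
|f^N_{0,j}(\bz)-f_0^{\otimes j}(\bz)|\le(C')^j\,\e\,e^{-\frac\beta2\sum_iv_i^2}\,.
\]
\end{hyp}

\begin{thm}\label{t:hard}
Under Hypotheses \ref{h:pot}--\ref{h:rate}, the time $t_0$ of Theorem
\ref{t:soft} can be chosen so that, for some $C>0$ and all small $\e$,
\[
|f^N_j(\bz,t)-f_j(\bz,t)|\le C^j\Big(\e^{1/4}
+\sum_{i<l}\Big(\frac\e{d_{il}(\bz,t)}\Big)^{1/3}\Big)
\]
whenever $j\le N$, $t\le t_0$ and $d(\bz,t)>\e$. In particular, for
$\bz\in\Omega_j$ and $\e<\e_0(\bz)$ the error is at most $2C^j\e^{1/4}$.
\end{thm}

This contains Theorem 2 of \cite{PSS14}, and does not require $\Phi$ to be
monotone.

%======================================================================
\section{Short time estimates}\label{sec:ste}

For a large constant $\lambda$, put $t_0=\beta/(4\lambda)$ and
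\[
M_j(\bz,t)=e^{\alpha j-(\beta-\lambda t)\cE(\bz)}\,,\qquad
\mu(v,t)=e^{\alpha-(\beta-\lambda t)(B+1+v^2/2)}\,,\qquad
\mu_j=\mu^{\otimes j}\,.
\]
The function $M_j$ is invariant under $\TT^\e_j$, and
$\pa_tM_j=\lambda\cE M_j$. It equals $\mu_j$ when all distances are at least
$\e$. Increasing $\alpha$, we may assume that
\[
f_0\le\mu(0)\,,\qquad f^N_{0,j}\le M_j(0)\,.
\]
For $t\le2t_0$ we have $\mu(v,t)\le e^{\alpha-\beta v^2/4}$. Choose
$C_0=C_0(\alpha,\beta)$ such that
\begin{equation}\label{eq:C0}
\int d\nu\,dV\,|\nu\cdot V|\,e^{\alpha-\beta(v+V)^2/4}\le C_0(1+v^2/2)\,,
\end{equation}
and fix any $\lambda\ge4C_0$. From now on $t\le t_0$, and $C$ denotes
constants independent of $\e$ and $j$.

\begin{lem}\label{l:barrier}
For $\e$ small, depending only on $\alpha$ and $\beta$,
\[
|Q|(\mu,\mu)\le\tfrac14\pa_t\mu\,,\qquad
(|\cC|\mu)_j\le\tfrac14\pa_t\mu_j\,,\qquad
(|\cA|M)_j\le\tfrac12\pa_tM_j\,.
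\]
The terms with $n\ge1$ in \eqref{eq:A} contribute at most $C\e\,\pa_tM_j$ to
the last bound.
\end{lem}

\begin{proof}
By \eqref{eq:u}, $\mu(v+u)\mu(v+u_*)=\mu(v)\mu(v+V)$. So \eqref{eq:C0} gives
the first bound, and the product rule gives the second.

In \eqref{eq:A} the added particles do not interact with $\bz$, so $\cE$ is
the sum of the contributions of the two groups. Hence
$M_{j+1}(Z^\e)=M_j(\bz)\mu(v_k+V)$ and, by \eqref{eq:energy},
\[
M_{j+1+n}(Z^\e,\by)\le M_j(\bz)\,e^{\alpha-\beta(v_k+V)^2/4}
\prod_{l=j+2}^{j+1+n}e^{\alpha-\beta v_l^2/4}\,.
\]
A connected graph on $n+1$ vertices contains one of the
$(n+1)^{n-1}\le e^{n+1}n!$ labelled trees. Each tree confines the $n$
positions to a volume $(4\pi\e^3/3)^n$. The binomial coefficient is at most
$N^n/n!$, and $N\e^3=\e$. The $n$--th term of the square bracket is therefore
at most $(C\e)^nM_j(\bz)e^{\alpha-\beta(v_k+V)^2/4}$. For small $\e$,
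\[
\sum_{n\ge1}(C\e)^n\le2C\e\le1\,.
\]
Now use $(N-j)\e^2\le1$, \eqref{eq:C0} and $\sum_k(1+v_k^2/2)\le\cE(\bz)$.
\end{proof}

\begin{prop}\label{p:ste}
For small $\e$ we have $0\le f^N_j\le M_j$. Equation \eqref{eq:mild} has a
unique solution with $|f|\le\mu$. The expansions \eqref{eq:serN} and
\eqref{eq:serB} hold, and their $n$--th terms, with absolute values inside,
are bounded by $2^{-n}M_j$ and $2^{-n}\mu_j$. Finally, for $0\le a\le t$,
\begin{equation}\label{eq:lip}
\begin{split}
|f^N_j(\bz,t)-f^N_j(\TT^\e_j(-a)\bz,t-a)|&\le a\,\pa_tM_j(\bz,t)\,,\\
|f_j(\bz,t)-f_j(\TT^0_j(-a)\bz,t-a)|&\le a\,\pa_t\mu_j(\bz,t)\,.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
We argue by downward induction on $j$. If $f^N_l\le M_l$ for all $l>j$, then
\eqref{eq:Grad} and Lemma \ref{l:barrier} give
\[
f^N_j(\bz,t)\le M_j(\bz,0)+\tfrac12\int_0^tds\,\pa_sM_j(\bz,s)\le M_j(\bz,t)\,.
\]
So all the terms of \eqref{eq:Grad} are finite.

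The right hand side of \eqref{eq:mild} maps the set of continuous functions
with $|f|\le\mu$ into itself. The bound follows from Lemma \ref{l:barrier}.
Continuity follows by dominated convergence, because $u,u_*$ do not depend on
$v$. By the same lemma, the map has Lipschitz constant $1/2$ for the norm
$\sup|f|/\mu$. This yields $f$.

Each iteration of \eqref{eq:Grad} or \eqref{eq:BH} gains a factor $1/2$ with
respect to $M_j$ or $\mu_j$. This bounds both the terms and the remainders of
the series. For \eqref{eq:lip}, take $r=t-a$ in \eqref{eq:Grad} and
\eqref{eq:BH}, and note that $\pa_sM_j$ and $\pa_s\mu_j$ increase with $s$.
\end{proof}

%======================================================================
\section{Proof of the results}\label{sec:proof}

\subsection{The convergence problem: one collision}

Let $E_j=|f^N_j-f_j|$. Fix $j\le N$ and $(\bz,t)$ with $d(\bz,t)>\e$. The
backward trajectory $\bz(s)$, $0\le s\le t$, is then free, and $M_j=\mu_j$
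along it. For given $s,k,\nu,V$, let $Z^\e,Z^0,\chi$ be built on $\bz(s)$, and
put
\[
D=|\chi f^N_{j+1}(Z^\e,s)-f_{j+1}(Z^0,s)|\,.
\]
Subtract \eqref{eq:BH} from \eqref{eq:Grad}, with $r=0$. Lemma
\ref{l:barrier} controls the terms with $n\ge1$, and also the effect of
$1-(N-j)\e^2=j\e^2$. We obtain
\begin{equation}\label{eq:main}
E_j(\bz,t)\le E_j(\bz(0),0)+Cj\e\,\mu_j(\bz,t)
+\sum_{k=1}^j\int_0^tds\int d\nu\,dV\,|\nu\cdot V|\,D\,,
\end{equation}
where the last term is absent if $j=N$. Set
\[
\mu'=\mu_j(\bz,s)\,\mu(v_k+V,s)\,,\qquad
\cE'=\cE(\bz)+B+1+\tfrac12(v_k+V)^2\,.
\]
Then $\mu_{j+1}(Z^0,s)=\mu'$ and, if $\chi=1$, also $M_{j+1}(Z^\e,s)=\mu'$.
The time derivatives of these two functions equal $\lambda\cE'\mu'$. In
particular
\begin{equation}\label{eq:triv}
D\le2\mu'\,.
\end{equation}

The configuration $Z^0$ is not good, since two of its particles are at the
same place. We therefore go back by a further short time $a$. Call
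\emph{ordinary} every pair of particles other than $\{k,j+1\}$, and let
\[
d'=\min_{\{i,l\}\text{ ordinary}}d_{il}(Z^0,s)\,,\qquad
\delta=\e(1+\tau|V|)\,.
\]

\begin{lem}\label{l:one}
Suppose that $d'>2\delta$ and $\e\tau\le a\le s$. Put
$Y^\e=\TT^\e_{j+1}(-a)Z^\e$ and $Y^0=\TT^0_{j+1}(-a)Z^0$. These two
configurations differ only in the positions of particles $k$ and $j+1$, by at
most $\delta$ each. Moreover $d_{k,j+1}(Y^\e,s-a)\ge(a-\e\tau)|V|$, and
\begin{equation}\label{eq:D}
D\le E_{j+1}(Y^\e,s-a)+|f_{j+1}(Y^\e,s-a)-f_{j+1}(Y^0,s-a)|
+2\lambda a\,\cE'\mu'\,.
\end{equation}
\end{lem}

\begin{proof}
Starting from $Z^\e$, let the pair $\{k,j+1\}$ move backwards as an isolated
system, and let the other particles move freely. Compare this with the free
motion from $Z^0$. The centers of mass of the pair differ by $\e\nu/2$ at all
times. After a backward time $\sigma$, the relative positions are
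$\e q(-\sigma/\e)$ and $-\sigma V^-$. Their difference is at most
$\e+\e\tau|V|$ for $\sigma\le\e\tau$. For $\sigma\ge\e\tau$ it is constant and
the velocities agree. So each of the two particles is displaced by at most
$\delta$.

For $0\le\sigma\le s$, every ordinary pair thus stays at distance at least
$d'-\delta>\e$. Hence $\chi=1$, and the motion just described is the true
one. The bound on $d_{k,j+1}$ is \eqref{eq:sep}. Finally, \eqref{eq:D} follows
from \eqref{eq:lip}, applied at $Z^\e$ and at $Z^0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:soft}}

By Proposition \ref{p:ste}, only the convergence remains to be shown. Let
$\kappa$ be the least constant such that
\begin{equation}\label{eq:kappa}
\limsup_{\e\to0}E_j(\bz^\e,t^\e)\le\kappa\,\mu_j(\bz,t)
\end{equation}
for every $j$, every sequence of values of $\e$ tending to zero, and every
sequence $(\bz^\e,t^\e)\to(\bz,t)\in\cG_j$ with $t^\e\in[0,t_0]$. Along such a
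sequence $d(\bz^\e,t^\e)>\e$ eventually, so that $\kappa\le2$ by Proposition
\ref{p:ste}. Uniform convergence on compact subsets of $\cG_j$ is equivalent
to $\kappa=0$. Fix one such sequence, an index $k$ and a time $s\in(0,t)$.

\head{Almost no recollisions.}
We claim that, at the limit point $(\bz,t)$, we have $d'>0$ for almost every
$(\nu,V)$. Pairs which contain neither $k$ nor $j+1$ do not meet, because
$(\bz,t)$ is good. Any other ordinary pair consists of a particle $i\ne k$ of
$\bz(s)$ and of a particle placed at $x_k(s)$ with velocity $v_k+U$, where
$U=u$ or $U=u_*$. They meet only if
\[
x_i(s)-x_k(s)=\sigma\,(v_i-v_k-U)\qquad\text{for some }\sigma\in[0,s]\,.
\]
Since $(\bz,t)$ is good, this forces $\sigma\ne0$ and $U\ne0$. So $U$ is a
nonzero point of the line $v_i-v_k+\R\,(x_i(s)-x_k(s))$, which does not depend
on $(\nu,V)$. A line meets a sphere in at most two points. By \eqref{eq:rot},
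the event has measure zero.

\head{The upper limit of $D$.}
Fix $(\nu,V)$ with $d'>0$, $\tau<\infty$ and $V\ne0$. By the claim and Lemma
\ref{l:time}, this excludes a null set only. Fix also $a\in(0,s)$. Now build
the objects of Lemma \ref{l:one} on $(\bz^\e,t^\e)$, with the same
$s,k,\nu,V$. Neither $\tau$ nor $u,u_*$ changes along the sequence. Thus
$\delta\to0$ while $d'$ has a positive limit, and the lemma applies for small
$\e$. The configurations $Y^\e$ and $Y^0$ have a common limit $Y$. Moreover
$(Y,s-a)\in\cG_{j+1}$, because the ordinary pairs do not meet and particles
$k$ and $j+1$ stay at distance at least $a|V|$. By \eqref{eq:D},
\eqref{eq:kappa} and the continuity of $f$,
\[
\limsup_{\e\to0}D\le\kappa\,\mu_{j+1}(Y,s-a)+2\lambda a\,\cE'\mu'
\le(\kappa+2\lambda a\,\cE')\,\mu'\,,
\]
where $\mu'$ and $\cE'$ refer to the limit point. Letting $a\to0$, we find
$\limsup D\le\kappa\mu'$.

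\head{Conclusion.}
Write \eqref{eq:main} at $(\bz^\e,t^\e)$. The first term tends to zero by
Hypothesis \ref{h:conv}, since $\bz^\e(0)\to\bz(0)\in\cM_j$. The second term
tends to zero as well. By \eqref{eq:triv}, $D$ is dominated along the sequence
by a constant times $e^{-\beta V^2/8}$. Fatou's lemma and Lemma
\ref{l:barrier} give
\[
\limsup_{\e\to0}E_j(\bz^\e,t^\e)
\le\kappa\sum_{k=1}^j\int_0^tds\int d\nu\,dV\,|\nu\cdot V|\,\mu'
\le\frac\kappa4\,\mu_j(\bz,t)\,.
\]
Hence $\kappa\le\kappa/4$, and $\kappa=0$. \qed

\subsection{Proof of Theorem \ref{t:hard}}

We repeat the argument at fixed $\e$, with a weight which measures how good a
configuration is. The remark about lines and spheres is replaced by the
following estimate.

\begin{lem}\label{l:arch}
Fix $\xi\in\R^3$, $s\ge0$, and let
$\rho(\eta)=\min_{0\le\sigma\le s}|\xi-\sigma\eta|$. Let $U$ be uniformly
distributed on a sphere centered at the origin. If $\rho(\eta)>0$, the mean of
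$\rho(\eta+U)^{-2/3}$ is at most $C\rho(\eta)^{-2/3}$, with $C$ absolute.
\end{lem}

\begin{proof}
We may assume that the radius $|U|$ is positive. Write $\rho=\rho(\eta)$ and
let $\theta\le1/2$. Suppose that $|\xi-\sigma(\eta+U)|\le\theta\rho$ for some
$\sigma\in[0,s]$. Since $|\xi-\sigma\eta|\ge\rho$, we have
$\sigma|U|\ge\rho/2$. Projecting on a fixed unit vector $e$ orthogonal to
$\xi$, we get
\[
|e\cdot\eta+e\cdot U|\le\theta\rho/\sigma\le2\theta|U|\,.
\]
By Archimedes' theorem, $e\cdot U$ is uniform on $[-|U|,|U|]$. So the event
$\rho(\eta+U)\le\theta\rho$ has probability at most $2\theta$. Integrating
this tail bound gives the result.
\end{proof}

\head{Choice of the norm.}
Before fixing $\lambda$, take $\alpha$ so large that the two bounds in
Hypothesis \ref{h:rate} are at most $|x-x'|\mu(v,0)$ and $\e\mu_j(\bz,0)$.
Equation \eqref{eq:mild} commutes with translations in $x$, so the contraction
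in Proposition \ref{p:ste} gives
\[
|f(x,v,t)-f(x',v,t)|\le2|x-x'|\,\mu(v,t)\,.
\]
The middle term of \eqref{eq:D} is then at most $4\delta\mu'$. Define
\[
h=\e^{1/4}\,,\qquad
w(\bz,t)=h+\sum_{i<l}\Big(\frac\e{d_{il}(\bz,t)}\Big)^{1/3}\,,\qquad
\tilde\mu_j(\bz,t)=\mu_j(\bz,t+t_0)\,.
\]
Let $K$ be the supremum of $E_j/(\tilde\mu_jw)$ over $j\le N$, $t\le t_0$ and
$d(\bz,t)>\e$. It is finite, since $K\le2/h$. As $\tilde\mu_j\le e^{\alpha j}$,
it suffices to prove that $K\le K/2+C$.

Fix such a point, and abbreviate $w=w(\bz,t)$, $\cE=\cE(\bz)$. Note that
$\tilde\mu_j=e^{\beta\cE/4}\mu_j$ there, so that $\tilde\mu_j$ absorbs any
power of $\cE$. In particular, the first two terms of \eqref{eq:main} are at
most $C\tilde\mu_jw$.

\head{Estimate of $D$.}
Put
\[
w'=h+\sum_{\{i,l\}\text{ ordinary}}\Big(\frac\e{d_{il}(Z^0,s)}\Big)^{1/3},\qquad
a=\e\tau+\frac h{|V|}\,,\qquad
\vartheta=(1+\tau)(1+|V|)+\frac1{|V|}\,.
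\]
Then $\vartheta\ge1$, $\delta\le\e\vartheta$ and $a\le h\vartheta$. We claim
that
\begin{equation}\label{eq:Dw}
D\le2K\,\tilde\mu_j(\bz,s)\,\mu(v_k+V,s+t_0)\,w'
+C\,\cE'\mu'\big(\vartheta w'+\one\{s<h\vartheta\}\big)\,.
\end{equation}
If $\vartheta w'\ge1/2$ or $s<h\vartheta$, this follows from \eqref{eq:triv}.
Otherwise $a\le s$ and $d'>8\vartheta^3\e>2\delta$, so Lemma \ref{l:one}
applies. At $(Y^\e,s-a)$, the pair $\{k,j+1\}$ has $d_{k,j+1}\ge h>\e$, and
each ordinary pair has $d_{il}\ge\frac12d_{il}(Z^0,s)>\e$. Since
$(\e/h)^{1/3}=h$, it follows that $w(Y^\e,s-a)\le2w'$. By the definition of
$K$, the first term of \eqref{eq:D} is bounded by the first term of
\eqref{eq:Dw}. The other two terms of \eqref{eq:D} are at most
$Ch\vartheta\,\cE'\mu'$, and $h\le w'$. This proves the claim.

\head{Integration.}
In passing from $\bz(s)$ to $Z^0$, each pair $\{i,k\}$ gives rise to two
ordinary pairs, with relative velocities shifted by $u$ and by $u_*$. The
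other pairs are unchanged. Also $d_{il}(\bz(s),s)\ge d_{il}(\bz,t)$. Hence
Lemma \ref{l:arch} and Minkowski's inequality give
\begin{equation}\label{eq:avg}
\Big(\int dR\ w'(R\nu,RV)^2\Big)^{1/2}\le Cw\,,
\end{equation}
with an absolute constant.

Consider the first term of \eqref{eq:Dw}. Let $G=e^{-\beta(v_k+V)^2/4}$. It is
bounded by $e^{-\beta(|V|-|v_k|)^2/4}$, which is radial in $V$ and has
integral at most $C(1+v_k^2)$. By the Cauchy--Schwarz inequality,
\eqref{eq:rot} and \eqref{eq:avg},
\begin{align*}
\int d\nu\,dV\,|\nu\cdot V|\,\mu(v_k+V,s+t_0)\,w'
&\le e^\alpha\Big(\int d\nu\,dV\,V^2G\Big)^{1/2}
\Big(\int d\nu\,dV\,G\,w'^2\Big)^{1/2}\\
&\le C_1(1+v_k^2/2)\,w\,,
\end{align*}
where $C_1$ depends only on $\alpha$ and $\beta$. We now fix
$\lambda=4\max(C_0,C_1)$. The contribution of this term to \eqref{eq:main} is
at most
\[
2KC_1w\int_0^tds\ \cE\,\tilde\mu_j(\bz,s)\le\frac K2\,\tilde\mu_j(\bz,t)\,w\,.
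\]

For the second term of \eqref{eq:Dw}, the inequality
$1+V^2\le2(1+v_k^2)(1+(v_k+V)^2)$ shows that
\[
\cE'\mu'\le C\,\cE^4\mu_j(\bz,t)\,(1+V^2)^{-3}\,.
\]
The function $\vartheta$ is invariant under rotations, and
$\int_0^tds\,\one\{s<h\vartheta\}\le\vartheta w$. By \eqref{eq:rot},
\eqref{eq:avg} and $j\le\cE$, the contribution to \eqref{eq:main} is at most
\[
C\,\cE^5\mu_j(\bz,t)\,w\int d\nu\,dV\,|\nu\cdot V|\,\vartheta\,(1+V^2)^{-3}
\le C\,\tilde\mu_j(\bz,t)\,w\,,
\]
the integral being finite by Lemma \ref{l:time}. Altogether $K\le K/2+C$. \qed

%======================================================================
\section{Concluding remarks}

1. The proofs use three properties of the two--body problem: the conservation
laws, the invariance under rotations, and Lemma \ref{l:time}. The scattering
map is never inverted or differentiated, and its continuity is not needed,
because the relative velocity $V$ is held fixed in the limit. Grazing
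collisions, central collisions and trapped orbits require no separate
treatment.

\medskip\noindent
2. For the same reason, the time $t_0$ and the constant in Theorem
\ref{t:hard} depend on the potential only through its stability constant $B$.
We do not claim that the exponent $1/4$ is optimal.

\medskip\noindent
3. The method does not lengthen the time of validity. It relies on the
pointwise bounds of Section \ref{sec:ste}, in which the gain and loss terms
are estimated separately.

\end{document}
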